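# Freezing of the Channel Network and Survival of Traps in Particle Flow through Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flowing phase of the Watson–Fisher model of driven particles in a two dimensional random medium is analyzed rigorously, for all monotone splitting rules with bounded barriers. After a sudden application of the force, the flow through each site is shown to become exactly constant in a finite time, on a channel network fixed by the medium and the current density. A finite fraction of the sites remains unsaturated, as Watson and Fisher conjectured. For their barrier rule this holds at every force, apart from one exceptional case that lies outside the one-deep model. The sudden threshold is therefore strictly below the point at which particles and traps balance. The approach to the network is also found, with exact amplitudes that do not depend on the splitting rule. In the absence of traps, the difference between two copies decays as $t^{-1/4}$, while the flow that has yet to freeze decays as $t^{-1/4}(\ln t)^{1/2}$.

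## I. Introduction

Particles driven through a medium that pins them strongly, such as vortices in a dirty superconducting film, tend to move along channels. Two questions arise about such a flow: whether it settles onto a pattern determined by the medium alone, and whether it eventually reaches every pinning site.

Watson and Fisher (WF) [1], building on the fluid model of Narayan and Fisher [2], introduced a lattice model in which both questions are precise. For its simplest, "one-deep" version they found the steady state statistics. They argued, by analogy with the reaction $\mathrm A+\mathrm B\to\emptyset$ [3], that two rows of particles approach each other as $t^{-1/4}$, and they expected the same for other splitting rules. They also conjectured that some sites stay unsaturated above threshold. Their argument supposed that the locally fullest row captures the particles of all the others, and they noted that splitting invalidates it. Their later simulations [4] support this picture.

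The closest rigorous results concern related systems. Bramson and Lebowitz [5] obtained the $t^{-1/4}$ law and its amplitude for independent annihilating walkers. Belitsky [6] and Bertini, Cancrini and Posta [7] obtained upper bounds for annihilation with exclusion, the continuous time analog of the one-deep model. These results control one row at a time. They do not decide the conjecture, since infinitely many rows pass each site and $t^{-1/4}$ is not summable. Indeed, when the particles perform independent walks, all traps fill as soon as particles and traps balance [8].

Here we control all the rows at once, by showing that capture does occur, with a failure probability smaller than any power of $t$. The proof needs no knowledge of the steady state, so it applies to general splitting rules.

### A. Outline

The rest of the Introduction defines the models and states the results. In Sec. II the channel network is constructed and capture is proved. Section III treats the transients after sudden forcing and the unsaturated sites, and Sec. IV contains the conclusions. One estimate for the system with traps is derived in the Appendix.

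### B. Models

The sites are $v=(x,y)$ with $x+y$ even. The *level* $y$ increases downhill. Each site has a fair random sign $\sigma_v$ and a splitting rule $f_v$. A site with $n$ excess particles sends $f_v(n)$ of them through its primary outlet to $(x+\sigma_v,y+1)$, and the rest to $(x-\sigma_v,y+1)$.

The signs and rules make up the *medium*. They are all independent, and the rules are identically distributed. We assume that, for some constant $b$,

$$f(0)=0,\qquad f(n+1)-f(n)\in\{0,1\},\qquad |2f(n)-n|\le b. \tag{1}$$

This includes the two-deep model of WF and their *barrier rule*

$$f(n)=\min\{n,\lfloor (n+B)/2\rfloor\} \tag{2}$$

with random integer barriers $1\le B\le b$. The one-deep model has $B\equiv1$ and at most two excess particles per site.

Let $n(v,t)$ be the occupation relative to capacity. Its positive part $m(v,t)$ counts moving particles and its negative part $c(v,t)$ counts vacancies. A site with $c>0$ is *unsaturated*, or a trap. All moving particles advance simultaneously, so if $i(v,t+1)$ is the inflow,

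$$n(v,t+1)=i(v,t+1)-c(v,t). \tag{3}$$

Sudden forcing is represented by initial values $n(v,0)=a_v$ that are bounded, independent and identically distributed (i.i.d.) integers, independent of the medium. By Eq. (1), $n$ and $i$ are nondecreasing functions of the $a_v$.

The system is infinite, so probabilities are also spatial fractions. We write $\simeq$ when a ratio tends to one.

### C. Results

#### 1. Flowing phase

For each $J\ge0$ there is a *channel network* $N_J(v)$. It is a time independent flow with mean $J$, nondecreasing in $J$, and determined by the medium above $v$. Without traps, every row of density $J$ whose fluctuations obey Eq. (11) below converges to it.

Take two rows with independent bounded i.i.d. inputs of mean $J$ and variance $s^2>0$. After $t$ steps through the same medium,

$$\mathbb E|n_t-n'_t|\simeq 2s\,\pi^{-3/4}\,t^{-1/4}. \tag{4}$$

#### 2. Transients

After sudden forcing, with or without traps, the current $\mathbb E\,m(v,t)$ decreases to a limit $J$. With probability one, at every site,

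$$m(v,t)=N_J(v)\quad\text{for all sufficiently large }t. \tag{5}$$

If there are no traps and $a_v$ has variance $s^2>0$, then

$$\mathbb E\sup_{h\ge t}n(v,h)-J\;\simeq\;J-\mathbb E\inf_{h\ge t}n(v,h)\;\simeq\;\omega_t\equiv\frac{s\sqrt{2\ln t}}{(\pi t)^{1/4}}. \tag{6}$$

In the one-deep model, $\omega_t$ is asymptotically the fraction of outlets whose flow still changes after time $t$.

#### 3. Unsaturated sites

Suppose that $\mathbb P(a_v<0)>0$. Then

$$\text{a positive fraction of sites stays unsaturated forever}\iff \mathbb P(N_J(v)=0)>0. \tag{7}$$

This condition holds for every rule when $J<1$. For the barrier rule it holds *always, except when $B\equiv1$ and $J\ge2$*, in which case it fails. In particular, the conjecture of WF is true in the one-deep model at every force.

## II. Flowing Phase

In this section there are no traps. Let $\mathcal F_y$ be generated by the medium strictly above level $y$, the initial data, and any auxiliary random variables. The last two are always independent of the medium.

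A *copy* is a sequence of configurations $n_y$, $y\ge y_0$, obtained by applying the splitting rules to an $\mathcal F_{y_0}$-measurable input. All copies move in the same medium. By Eq. (1), ordered inputs give ordered copies. The value at a site depends only on the light cone above it.

### A. Linear statistics

For a finitely supported function $\phi$ on a level, define

$$P\phi(x)=\tfrac12[\phi(x+1)+\phi(x-1)],\qquad \nabla\phi(x)=\phi(x+1)-\phi(x-1).$$

We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ product and norm on a level.

Put $g(n)=f(n)-n/2$, so that $|g|\le b/2$. A site sends $n/2\pm\sigma g(n)$ particles to $x\pm1$. Hence, for a copy started on level 0,

$$\langle\phi,n_t\rangle=\langle P^t\phi,n_0\rangle+M,\qquad M=\sum_{y=0}^{t-1}\sum_x \nabla P^{t-1-y}\phi(x)\,\sigma_{(x,y)}\,g_{(x,y)}(n_y(x)). \tag{8}$$

The signs on level $y$ are independent of $n_y$ and of the rules, so $M$ is a martingale sum. Expanding the squares gives

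$$\|\nabla\phi\|^2=4\left(\|\phi\|^2-\|P\phi\|^2\right). \tag{9}$$

Applying $\cosh z\le e^{z^2/2}$ level by level, and summing Eq. (9), we obtain

$$\mathbb E[e^{\theta M}\mid\mathcal F_0]\le\exp\left[\tfrac12\theta^2b^2\left(\|\phi\|^2-\|P^t\phi\|^2\right)\right]. \tag{10}$$

This telescoping bound is the one used by Sauerwald and Sun [9] for randomized load balancing.

We call a configuration *regular*, with density $\rho$ and constant $\kappa$, if for all $\phi$

$$\mathbb E\,e^{\langle\phi,\,n-\rho\rangle}\le e^{\kappa\|\phi\|^2/2}. \tag{11}$$

Each site then has mean $\rho$, and $\langle\phi,n-\rho\rangle$ has Gaussian tails on the scale $\sqrt\kappa\,\|\phi\|$. By Eqs. (8) and (10), *regularity is preserved by the flow*, with the same $\rho$ and $\kappa$, provided $\kappa\ge b^2$.

Bounded i.i.d. inputs are regular by Hoeffding's lemma. More generally, a stationary input that is bounded by $D$ and has dependence range $2T$ is regular with $\kappa=(T+1)D^2$. To see this, split the sites into $T+1$ i.i.d. classes and use Hölder's inequality.

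The random walk kernel $p_r=P^r\delta_0$ satisfies

$$\|p_r\|^2=\binom{2r}{r}4^{-r}\simeq\frac1{\sqrt{\pi r}},\qquad \|\nabla p_r\|^2=\frac{2\|p_r\|^2}{r+1},\qquad \|p_r\|_\infty\asymp\frac1{\sqrt{r+1}}. \tag{12}$$

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(t^{-K})$ for every $K$. Our bounds are uniform over regular inputs with fixed $\kappa$ and bounded density, so polynomially many such events can be intersected. By the Cauchy–Schwarz inequality, their complements contribute $O(t^{-K})$ to mean occupations. The letter $C$ denotes constants that do not depend on $t$.

### B. Annihilation of minority defects

A *window* is a set of $L$ consecutive sites on a level. Consider two copies with $\mathbb E\,n_y(x)\le\rho$ everywhere, and choose the origin of $x$ at a site $v$ on level $t$.

Let $G$ be the event that $\sum_{x\in I}(n-n')\le0$ for every window $I$ in the box

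$$|x|\le C_0kL,\qquad t-C_0kL^2\le y\le t,$$

which we assume lies below both inputs. We show that, for an absolute constant $C_0$ and all integers $k,L\ge1$,

$$\mathbb P\big(G,\ n(v)>n'(v)\big)\le C_0\rho L\,e^{-k/16}. \tag{13}$$

The method, pairing defects within boxes, goes back to Ref. [5].

As in WF, we place $(n-n')^+$ defects of type A and $(n'-n)^+$ of type B on each site. Number the A's on a site, and send the $j$th through the primary outlet if $f(n'+j)-f(n'+j-1)=1$ and through the secondary outlet otherwise. Treat the B's symmetrically. On arrival, A's and B's annihilate in pairs until only one type remains. By Eq. (1), this reproduces $n-n'$ on the next level.

Each step of a defect is $\pm\sigma$, with the choice of sign independent of the $\sigma$'s on that level. A living A and a living B occupy different sites. Therefore, if each is continued after its death by fresh coin tosses, any given A and B perform *independent simple random walks*. When these walks meet, at least one of the two defects has died.

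Choose absolute constants $K_1,K_2,K_3$ as follows, and set $\tau=K_1L^2$ and $R=K_3L$.

* With probability at least $1/2$, two independent walks started in one window meet within $\tau$ steps, while both stay within $K_2L$ of the first one's starting point.
* $e^{-K_2/K_3}\ge1/2$ and $\cosh(1/R)^\tau\le17/16$.

Let $w(x)=e^{-|x|/R}$ and $W_y=\langle w,(n_y-n'_y)^+\rangle$. Let $W_y^{\rm out}$ be the part of $W_y$ from $|x|>kR$. Since $Pw\le\cosh(1/R)\,w$, motion multiplies the expected weight by at most $17/16$ in $\tau$ steps. Each annihilation at $x$ removes weight $w(x)$.

Suppose the window condition holds on level $y$. Every A with $|x|\le kR$ can then be paired with a distinct B in the same window. With probability at least $1/2$, a member of the pair dies within $\tau$ steps, at a place where $w$ is at least half the initial weight of the A. Each annihilation is counted by at most two pairs. Hence

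$$\mathbb E[W_{y+\tau}\mid\mathcal F_y]\le\tfrac{17}{16}W_y-\tfrac18\left(W_y-W_y^{\rm out}\right)=\tfrac{15}{16}W_y+\tfrac18W_y^{\rm out}. \tag{14}$$

We have $\mathbb EW_y\le C\rho L$ and $\mathbb EW_y^{\rm out}\le C\rho Le^{-k}$. Iterating Eq. (14) over $y=t-k\tau,\dots,t-\tau$, on the event that the window condition has held so far, gives $\mathbb E[W_t;G]\le C\rho L(15/16)^k$. Since $n(v)>n'(v)$ implies $W_t\ge1$, Eq. (13) follows.

### C. The channel network

Fix $0<\gamma<1/4$. For two regular copies started on level 0, with any dependence between them, we claim that

$$\rho'\ge\rho+t^{-\gamma}\quad\Longrightarrow\quad n_t(v)\le n'_t(v)\ \text{ w.o.p.} \tag{15}$$

Take $2\gamma<\theta<1/2$, $L=\lceil t^\theta\rceil$ and $k=\lceil t^{1/2-\theta}\rceil$, so that $kL^2=o(t)$. A window sum of $n-n'$ has mean at most $-t^{\theta-\gamma}$ and Gaussian tails on the smaller scale $t^{\theta/2}$. Thus $G$ holds w.o.p., and Eq. (13) applies. For a fixed positive density gap, the same proof with $\theta=2/5$ allows $\kappa\le t^{1/10}$.

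Define the *flat input* of density $\rho$ by $\lfloor\rho+U_v\rfloor$, with independent uniform variables $U_v\in[0,1)$. It is regular and nondecreasing in $\rho$. Any two regular copies of density $\rho$ lie w.o.p. below a flat copy $n''$ of density $\rho+t^{-\gamma}$. There $|n-n'|\le2n''-n-n'$, so

$$\mathbb E|n_t(v)-n'_t(v)|\le Ct^{-\gamma}.$$

A flat copy started above level $-T$ is a regular input on level $-T$. The flat copies therefore form a Cauchy sequence in $L^1$ as their starting level recedes. We call the limit $N_\rho$.

This limit obeys the splitting rules, has translation invariant statistics, and is nondecreasing in $\rho$. It is regular by Fatou's lemma, and it attracts every regular copy of density $\rho$. Two independent sets of $U$'s give the same limit, so $N_\rho(v)$ is a function of the medium above $v$ alone. The construction from the distant past is analogous to that for the randomly forced Burgers equation [10].

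Since the network is integer valued,

$$\mathbb P\big(N_{\rho'}(v)\ne N_\rho(v)\big)\le\mathbb E|N_{\rho'}(v)-N_\rho(v)|=|\rho'-\rho|.$$

### D. Capture

Equation (15) cannot resolve density differences of order $t^{-1/4}$, which are the ones present in random inputs. We now reach a finer scale.

For two regular copies started on level 0, let $\Delta=\langle p_t,n_0-n'_0\rangle$, with $p_t$ centered on $v$. We show that w.o.p.

$$\Delta\le-t^{-2/7}\quad\Longrightarrow\quad n_t(v)\le n'_t(v). \tag{16}$$

If $\rho'\ge\rho+t^{-1/5}$, this follows from Eq. (15). If $\rho\ge\rho'+t^{-1/5}$, then $\Delta>0$ w.o.p. We may thus assume that $|\rho-\rho'|\le t^{-1/5}$.

Take $L=\lceil t^{0.45}\rceil$ and $k=\lceil t^{0.01}\rceil$. Let $I$ be a window in the box of Sec. II B, on level $u$, and put $\phi=\mathbf 1_I/L$. Note that $u\simeq t$. By Eq. (8),

$$\langle\phi,n_u-n'_u\rangle=\Delta+\langle P^u\phi-p_t,\,n_0-n'_0\rangle+(M-M'). \tag{17}$$

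We bound the last two terms in turn.

#### 1. Smoothing error

We have $P^u\phi-p_t=P^u(\phi-p_{t-u})$. Both $\phi$ and $p_{t-u}$ are probability weights under which $|x|$ has mean at most $CkL$. Hence

$$\|P^u\phi-p_t\|\le CkL\,\|\nabla p_u\|\le Ct^{-0.29}.$$

This function sums to zero. By regularity, the second term in Eq. (17) is therefore at most $t^{-0.288}$ w.o.p.

#### 2. Splitting noise

Each of $M$ and $M'$ can be as large as $L^{-1/2}$, but they cancel wherever the copies agree. Define

$$\psi_y=(\nabla P^{u-1-y}\phi)^2,\qquad Q=\sum_{y<u}\langle\psi_y,\mathbf 1\{n_y\ne n'_y\}\rangle.$$

Since $|g(n)-g(n')|\le b\,\mathbf 1\{n\ne n'\}$, the variable $\exp[\theta(M-M')-\theta^2b^2Q/2]$ has mean at most one. Thus

$$\mathbb P(M-M'>z,\ Q\le q)\le e^{-z^2/(2b^2q)}. \tag{18}$$

We claim that $Q\le t^{-0.6}$ w.o.p.

For the levels $y\le t^{4/5}$ we use $\|\psi_y\|_1\le\|\nabla p_{u-1-y}\|^2\le Ct^{-3/2}$. These levels contribute at most $Ct^{-0.7}$.

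For the later levels, introduce a flat copy $n''$ of density $\max(\rho,\rho')+t^{-1/6}$. By Eq. (15) with $\gamma=5/24$, w.o.p. $n''$ dominates both copies on the supports of all these $\psi_y$. There $\mathbf 1\{n\ne n'\}\le2n''-n-n'$. The right side is *linear* in the copies, so regularity gives, w.o.p.,

$$\langle\psi_y,\mathbf 1\{n_y\ne n'_y\}\rangle\le3t^{-1/6}\|\psi_y\|_1+t^{0.01}\|\psi_y\|.$$

By Eq. (9), $\sum_y\|\psi_y\|_1\le4/L$. Also $\|\nabla\phi\|_1=2/L$, so with $r=u-1-y$,

$$\|\psi_y\|=\|P^r\nabla\phi\|_4^2\le4L^{-2}\|p_r\|_4^2\le CL^{-2}(r+1)^{-3/4}.$$

The later levels therefore contribute at most

$$Ct^{-1/6}L^{-1}+Ct^{0.26}L^{-2}=o(t^{-0.6}).$$

This proves the claim, and Eq. (18) gives $M-M'\le t^{-0.29}$ w.o.p.

Both errors in Eq. (17) are $o(t^{-2/7})$, simultaneously for all windows in the box. Hence, w.o.p., $\Delta\le-t^{-2/7}$ implies $G$. Equation (13) then yields Eq. (16).

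### E. Density of defects

Let the two copies have equal densities, and put $\epsilon=t^{-2/7}$. By Eq. (8), $\Delta$ is the conditional mean of $n_t(v)-n'_t(v)$ given $\mathcal F_0$. Jensen's inequality gives $\mathbb E(n_t-n'_t)^+\ge\mathbb E\Delta^+$.

For the reverse bound, form $n''$ by adding a particle to each site of $n_0$ independently with probability $3\epsilon$. The added weight $S=\langle p_t,n''_0-n_0\rangle$ has mean $3\epsilon$, and it exceeds $2\epsilon$ w.o.p. by Bernstein's inequality.

By Eq. (16), w.o.p. $n_t\le n'_t$ at $v$ when $\Delta<-\epsilon$, and $n''_t\ge\max(n_t,n'_t)$ at $v$ otherwise. Up to a negligible error,

$$\mathbb E(n_t-n'_t)^+\le\mathbb E[n''_t-n'_t;\Delta\ge-\epsilon]=\mathbb E[\Delta+S;\Delta\ge-\epsilon]\le\mathbb E\Delta^++3\epsilon.$$

Exchanging the copies, we find

$$\mathbb E|n_t(v)-n'_t(v)|=\mathbb E|\Delta|+O(t^{-2/7}). \tag{19}$$

The medium has dropped out of the leading term. For independent i.i.d. inputs, $\Delta$ is asymptotically Gaussian with variance $2s^2\|p_t\|^2$. With Eq. (12) this gives Eq. (4). The amplitude is the same as for independent walkers [5], although like defects here interact on every shared site.

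## III. Transients and Unsaturated Sites

We now turn to sudden forcing, and take $v$ to be the origin. A particle that arrives there at time $h$ started on level $-h$. We call the particles that started on that level *row $h$*.

### A. Freezing without traps

Without traps each row is a copy. Write $n^h=n(v,h)$ and define

$$X_h=\langle p_h,a_{(\cdot,-h)}\rangle,\qquad Y_h(\lambda)=\langle p_h,N_\lambda(\cdot,-h)\rangle.$$

The $X_h$ are independent. In contrast, $Y_h(\lambda)=\mathbb E[N_\lambda(v)\mid\mathcal F_{-h}]$ is a reversed martingale, so Doob's inequality gives

$$\mathbb E\sup_{h\ge t}|Y_h(\lambda)-\lambda|^2\le Ct^{-1/2}=o(\omega_t^2). \tag{20}$$

Fix a small $\eta>0$.

#### 1. Lower bound

Let $h^*$ maximize $X_h$ over $t\le h\le(1+\eta)t$. This choice depends only on the initial data. By Eq. (8),

$$\mathbb E\sup_{h\ge t}n^h\ge\mathbb E\,n^{h^*}=\mathbb EX_{h^*}.$$

We use Kolmogorov's exponential bounds [11]. They state that if $\Sigma$ is a sum of independent centered variables, each bounded by $\delta$, with total variance one, then $\ln\mathbb P(\Sigma>z)\simeq-z^2/2$ as $z\to\infty$ with $z\delta\to0$.

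Each of our rows thus has $X_h>J+(1-\eta)\omega_t$ with probability at least $t^{-\theta+o(1)}$, where $\theta=(1-\eta)^2\sqrt{1+\eta}<1$. There are about $\eta t$ independent rows, so with probability tending to one at least one of them succeeds. Also $\mathbb E(J-X_{h^*})^+\le\mathbb E|X_t-J|=o(\omega_t)$. Hence

$$\mathbb E\sup_{h\ge t}n^h\ge J+(1-\eta-o(1))\,\omega_t.$$

#### 2. Upper bound

Let $\lambda_1=J+(1+\eta)\omega_t$. Let $E$ be the event that $X_h\le Y_h(\lambda_1)-h^{-2/7}$ for all $h\ge t$. It belongs to $\mathcal F_{-t}$. Bernstein's inequality gives

$$\mathbb P(X_h-J>z)\le\exp\left[-\frac{z^2}{(2s^2+Cz)\|p_h\|^2}\right].$$

At $z=(1+\eta/2)\omega_t$ this is at most $t^{-\theta'\sqrt{h/t}}$ for some $\theta'>1$. The sum over $h\ge t$ is $O(t^{1-\theta'})$. Together with Eq. (20), this shows that $\mathbb P(E)\to1$. Capture, Eq. (16), gives

$$\sum_{h\ge t}\mathbb E[(n^h-N_{\lambda_1}(v))^+;E]=O(1/t).$$

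Off $E$ we use a denser network, with $\lambda_2=J+K\omega_t$. By regularity, the probability that $X_h>Y_h(\lambda_2)-h^{-2/7}$ is at most $4t^{-(K^2/C)\sqrt{h/t}}$. For a large constant $K$, capture and the Cauchy–Schwarz inequality then give

$$\sum_{h\ge t}\mathbb E(n^h-N_{\lambda_2}(v))^+=O(1/t).$$

Combining the two cases,

$$\mathbb E\sup_{h\ge t}n^h-J\le(\lambda_1-J)+\mathbb E[N_{\lambda_2}(v)-N_J(v);E^c]+O(1/t).$$

The middle term equals $\mathbb E[Y_t(\lambda_2)-Y_t(J);E^c]$. By Eq. (20) it is at most $K\omega_t\mathbb P(E^c)+o(\omega_t)=o(\omega_t)$.

Letting $\eta\to0$ proves Eq. (6) for the supremum. Reversing all the comparisons proves it for the infimum. The estimate $t^{-1/4}\sqrt{\ln t}$, which WF regarded as too small, is thus of the exact order.

The loads on both outlets of a site increase with its occupation. The range of the occupation over $h\ge t$ is therefore the sum of the ranges of the two loads. In the one-deep model each of these is 0 or 1, which gives the interpretation of $\omega_t$ stated in Sec. I C.

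### B. Freezing with traps

Particles are conserved and vacancies are never created. Hence

$$J(t)\equiv\mathbb E\,m(v,t)=\mathbb E\,a_v+\mathbb E\,c(v,t) \tag{21}$$

decreases to a limit $J$.

Fix $\epsilon>0$ and choose $T$ with $J(T)\le J+\epsilon/2$. On any level $y$, the configuration $m(\cdot,T)$ is $\mathcal F_y$-measurable, bounded, and of finite dependence range. It is therefore a regular input.

Traps only remove particles. For $t>T$, the inflow $i(v,t)$ is thus at most the value of the copy started from this input $t-T$ levels above $v$. By Eq. (15),

$$m(v,t)\le i(v,t)\le N_{J+\epsilon}(v)\quad\text{w.o.p.} \tag{22}$$

It follows that $\mathbb E(m(v,t)-N_J(v))^+\to0$. Since $J(t)\to J$, we get $m(v,t)\to N_J(v)$ in $L^1$.

The opposite inequality is harder, because a single late row might lose many particles to the remaining traps. In the Appendix we exclude this and show that, for every $0\le\lambda<J$,

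$$m(v,t)\ge N_\lambda(v)\quad\text{w.o.p.} \tag{23}$$

The failure probabilities in Eqs. (22) and (23) are summable in $t$. Moreover, $N_\lambda(v)=N_{J+\epsilon}(v)$ except with probability $J+\epsilon-\lambda$, which can be made arbitrarily small. The Borel–Cantelli lemma shows that, almost surely, both $m(v,t)$ and $i(v,t)$ eventually equal $N_J(v)$. This proves Eq. (5). For $J=0$ only Eq. (22) is needed.

### C. Unsaturated sites

A site with $N_J(v)\ge1$ eventually emits particles, so it becomes saturated. This gives one direction of Eq. (7).

Conversely, suppose that $\mathbb P(N_J(v)=0)>0$. By Sec. III B there is a $t_0$ for which the event

$$E_0=\{i(v,t)=0\text{ for all }t>t_0\}$$

has positive probability. Lowering any of the initial values preserves $E_0$.

Let $a_{\min}<0$ be the smallest value that $a_v$ takes with positive probability. Let $\Lambda$ be the light cone of depth $t_0$ above $v$, including $v$. By independence and monotonicity,

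$$\mathbb P(E_0,\ a=a_{\min}\text{ on }\Lambda)\ge\mathbb P(E_0)\,\mathbb P(a_v=a_{\min})^{|\Lambda|}>0.$$

On this event $v$ is a trap, and no particle reaches it before or after $t_0$. This proves Eq. (7).

It remains to decide when the network misses some sites. For any rule $\mathbb P(N_J(v)=0)\ge1-J$, which settles $J<1$. For the barrier rule there are two cases.

#### 1. All barriers equal to one

For $J\le2$, WF showed that occupying the outlets independently with probability $J/2$ gives a steady state. Indeed, two independent inlets give loads $00$, $01$, $10$ and $11$ with the product probabilities, because the primary outlet is equally likely to be on either side.

This state is regular, so it has the law of $N_J$, and $\mathbb P(N_J(v)=0)=(1-J/2)^2$. For $J\ge2$ we have $N_J\ge N_2\equiv2$, and every trap fills.

In the one-deep model with traps, $J\le\mathbb E\,a_v^+<2$. The exceptional case therefore cannot occur there.

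#### 2. Some barriers larger than one

Suppose that $\mathbb P(B\ge2)>0$. At a site with $B\ge2$, Eq. (2) gives $g(n)\ge1/2$ for all $n\ge1$. Assume, for a contradiction, that $N_J\ge1$ everywhere almost surely.

Apply Eq. (8) to the network, from level $-h$ to the origin. Condition on the event that, in the cone between them, all barriers are at least 2 and all signs are opposite to those of their coefficients $\nabla p_r$. This event has positive probability and is independent of $N_J(\cdot,-h)$. Taking the conditional mean gives

$$0\le J-\tfrac12\sum_{r<h}\|\nabla p_r\|_1.$$

But $\|\nabla p_r\|_1=2\|p_r\|_\infty$, so the sum diverges with $h$ by Eq. (12). Hence $\mathbb P(N_J(v)=0)>0$ at every current.

### D. Threshold

Consider the standard initial condition, $a_v=1$ with probability $F$ and $a_v=-1$ otherwise, with any rule obeying Eq. (1). Let $\bar c(F)$ be the final fraction of unsaturated sites. Equation (21) becomes

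$$J(F)=2F-1+\bar c(F).$$

Since $J(F)\le F$, we have $\bar c(F)>0$ for all $F<1$. By monotonicity in the initial data, $J$ is nondecreasing and $\bar c$ is nonincreasing. Thus, for $F'>F$,

$$0\le J(F')-J(F)\le2(F'-F). \tag{24}$$

The current is continuous, and $J(1/2)=\bar c(1/2)>0$. The sudden threshold $F_s=\sup\{F:J(F)=0\}$ therefore satisfies

$$F_s<\tfrac12,\qquad \bar c(F_s)=1-2F_s>0.$$

This answers the question of WF about unsaturated sites at threshold. It is consistent with their numerical estimate $F_s\approx0.313$ for the one-deep model [4].

## IV. Conclusions

In two dimensions, with synchronous dynamics, the flow through each site freezes onto a unique network, and the splitting rule does not enter the leading terms of the trap-free relaxation. The reason is that splitting acts identically on two copies except at their defects. Once defects are rare, the smoothed initial densities decide which copy is ahead. Freezing in turn protects a finite fraction of the traps, in contrast to the case of independent walkers [8].

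Equation (6) has been proved only without traps. The critical exponents are not determined here, beyond the bound $\beta_s\ge1$ that Eq. (24) places on a power law $J\sim(F-F_s)^{\beta_s}$. Unbounded barriers and asynchronous dynamics are also not covered.

## Appendix: Filling of the Traps on the Network

We prove Eq. (23). Put $T=\lceil t^{1/100}\rceil$. Let $\tilde N_\mu(v)$ be the value at $v$ of the flat copy of density $\mu$ started $T$ levels above $v$. It tends to $N_\mu(v)$ in $L^1$. By Eq. (15), it lies w.o.p. between $N_{\mu-\epsilon}(v)$ and $N_{\mu+\epsilon}(v)$ for any fixed $0<\epsilon\le\mu$.

The largest occupation grows by at most $b$ per step. The fields $\tilde N_\mu$, $m(\cdot,T)$ and $c(\cdot,T)$ are thus bounded by $CT$, and they have joint dependence range $2T$. The combinations of them used below are therefore regular with $\kappa\le CT^3$.

### 1. Traps on the network fill quickly

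We first show that, for each $\lambda<J$, w.o.p.

$$N_\lambda(v)\ge1\quad\Longrightarrow\quad c(v,2t)=0. \tag{A1}$$

Take $v$ to be the origin and fix a small $\epsilon>0$. The constants $C$ below do not depend on $\epsilon$.

By Eq. (22), w.o.p. all inflows during $[T,2t]$, at all sites within distance $5t$, are at most $N_{J+\epsilon}\le\tilde N_{J+2\epsilon}$. The number of particles trapped at such a site $v'$ during $(T,2t]$ is then at most

$$Z(v')=c(v',T)\,\mathbf 1\{\tilde N_{J+2\epsilon}(v')\ge1\}.$$

Since $c>0$ implies $m=0$, the $L^1$ convergence in Sec. III B gives, for large $t$,

$$\mathbb EZ\le C\,\mathbb E\big(\tilde N_{J+2\epsilon}-m(\cdot,T)\big)^+\le C\epsilon.$$

Let $H=\lceil t^{1/4}\rceil$. Let $\phi$ be the probability weight on level $-H$ that is proportional to $e^{-|x|/\sqrt H}$ for $|x|\le2H$ and zero elsewhere. For $t\le h<2t$, let $m^h_y$ be the moving particles of row $h$ on level $y$, and $\ell^h_y$ its losses there. Including the losses in Eq. (8), from time $T$ onward, gives

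$$\langle\phi,m^h_{-H}\rangle=\langle P^{h-T-H}\phi,\,m^h_{T-h}\rangle+M^h-\sum_{r=0}^{h-T-H-1}\langle P^r\phi,\,\ell^h_{-H-r}\rangle. \tag{A2}$$

Here $M^h$ obeys Eq. (10), and $\|P^r\phi\|^2\le Ct^{-1/8}$, which is smaller than $T^{-3}$ by a power of $t$. Hence, w.o.p., the first term is at least $J-\epsilon$, $|M^h|\le\epsilon$, and $\langle P^r\phi,Z\rangle\le C\epsilon$ on each level.

Now average Eq. (A2) over the $t$ rows. Their combined losses at a site are at most $Z$, and there are at most $2t$ levels. The average of $\langle\phi,m^h_{-H}\rangle$ is therefore at least $J-C\epsilon$.

On the other hand, w.o.p. each $m^h_{-H}$ is at most $N_{J+\epsilon}$ on the support of $\phi$, and $\langle\phi,N_{J+\epsilon}\rangle\le J+2\epsilon$. By Markov's inequality, at least $t/2$ of the rows are *good*, meaning that they satisfy this domination and

$$\langle\phi,\,N_{J+\epsilon}-m^h_{-H}\rangle\le C\epsilon.$$

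Let $\hat n^h$ be the trap-free copy with input $m^h_{-H}$. We compare $N_\lambda$ with $\hat n^h$ by Eq. (13), taking $L=\lceil H^{1/4}\rceil$ and $k=\lceil H^{1/8}\rceil$.

Let $\chi$ be the normalized indicator of a window in the box. It lies $r\ge H/2$ levels below the input, at $|x|=o(\sqrt H)$. The Gaussian upper bound on $p_r$ gives $P^r\chi\le C\phi$. By Eqs. (8) and (10), w.o.p. every good row satisfies

$$\langle\chi,\,N_{J+\epsilon}-\hat n^h\rangle\le C\epsilon.$$

By regularity, $\langle\chi,N_{J+\epsilon}-N_\lambda\rangle\ge J-\lambda$ w.o.p. For small $\epsilon$, all window sums of $N_\lambda-\hat n^h$ are thus negative. Equation (13) shows that, w.o.p., $\hat n^h(v)\ge N_\lambda(v)$ for every good row.

The cone of depth $H$ above $v$, including $v$, contains at most $CH^2\le C\sqrt t$ vacancies. Some good row therefore loses no particle in it. For that row $m(v,h)=\hat n^h(v)\ge N_\lambda(v)$, which proves Eq. (A1).

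### 2. Late rows cover the network

Choose $\lambda<\mu<\lambda'<J$. On level $T-t$, take the input

$$\zeta=\min\{m(\cdot,T),\tilde N_\mu\}.$$

It is regular with $\kappa\le CT^3$, and its density tends to $\mathbb E\min\{N_J,N_\mu\}=\mu$. By Eq. (15) with a fixed gap, its copy is w.o.p. at least $N_\lambda(v)$ at $v$.

Also, w.o.p. $\zeta\le N_{\lambda'}$ on the base of the cone above $v$, so this copy stays below $N_{\lambda'}$ throughout the cone. By Eq. (A1), w.o.p. every site of the cone with $N_{\lambda'}\ge1$ is already saturated at time $T$. The copy therefore occupies only saturated sites.

By induction on the level, row $t$ of the system with traps stays above this copy. Hence $m(v,t)\ge N_\lambda(v)$ w.o.p., which is Eq. (23).
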